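\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill$\blacksquare$\bigbreak}
\def\LL{,\ldots,}
\newcommand{\cupcup}{\cup\cdots\cup}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Subdivisions and near-linear stable sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen, Scott and Seymour that an $n$-vertex graph containing no induced subdivision of $K_t$ has a stable set of size $\Omega_t(n/(\log n)^{3t-5})$. The proof recovers the strongest form of their theorem, with the same constants, and lowers the exponent from $3t-5$ to $2t-4+o(1)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ means $\log_2$. We write $|G|$, $\alpha(G)$, $\omega(G)$ and $\Delta(G)$ for the order, stability number, clique number and maximum degree of a graph $G$. An {\em induced subdivision} of $H$ in $G$ is an induced subgraph of $G$ that is a subdivision of $H$. It has {\em lengths between $p$ and $q$} if every path that replaces an edge of $H$ has at least $p$ and at most $q$ edges.

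Our aim is a simpler proof of the following theorem of Nguyen, Scott and Seymour~\cite{nss}.

\begin{thm}\label{plain}
If $t\ge 3$ is an integer, and $G$ has at least two vertices and contains no induced subdivision of $K_t$, then
$$\alpha(G)\ge \frac{|G|}{(2t)^{4(t-2)}(\log |G|)^{3t-5}}.$$
\end{thm}

Two lines of work lead to this result. The first is geometric: Fox and Pach~\cite{fox} found stable sets of size $|G|/(\log|G|)^{O(\log k)}$ in string graphs with clique number at most $k$. The second is Scott's conjecture~\cite{scott} that bounding the clique number and excluding the induced subdivisions of a fixed graph bounds the chromatic number. That was disproved by Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak~\cite{pawlik}. Indeed, as explained in~\cite{nss}, results of~\cite{chalopin,walczak} show that the denominator in \ref{plain} cannot be replaced by a constant when $t\ge 7$.

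In~\cite{nss}, \ref{plain} is deduced from a more precise statement, numbered 2.1 and 3.1 there.

\begin{thm}\label{full}
Let $t\ge 3$, $k\ge 1$ and $d\ge 2$ be integers. Suppose that $|G|\ge 2$, $\omega(G)\le k$ and $\Delta(G)\le d$, and that $G$ contains no induced subdivision of $K_t$ with lengths between $3$ and $(\log|G|)^2$. Then
$$\alpha(G)\ge \frac{|G|}{(2t)^{4(k-1)}(\log |G|)^{3(k-1)}\log d}.$$
\end{thm}

We will obtain both from the next result, whose proof is self-contained.

\begin{thm}\label{new}
Let $t\ge 3$ be an integer and let $L\ge 10$ be real. Suppose that $|G|\le 2^L$, and that $G$ contains no induced subdivision of $K_t$ with lengths between $3$ and $3L\log L$. Then
$$\alpha(G)\ge \frac{|G|}{8\,(48t^4L^2\log L)^{\omega(G)-1}}.$$
\end{thm}

Compared with \ref{full}, fewer subdivisions need to be excluded, the factor $\log d$ has gone, and the exponent $3(k-1)$ has become $2(k-1)+o(1)$.

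\section{A sketch of the argument}

The overall plan is that of~\cite{nss}. In a minimal counterexample, one finds $t$ large induced stars by induction on the clique number. One then joins them by short paths, keeping away from vertices that have many neighbours among the leaves. We also take from~\cite{nss} the observation that stable sets in a minimal counterexample have large neighbourhoods, and the idea of letting the bound depend on the maximum degree.

The main simplification comes from changing the inductive statement. We keep $L$ fixed throughout, set $R=48t^4L^2\log L$, and prove that
$$|G|\le R^{\omega(G)-1}\left(|G|^2(\Delta(G)+1)\right)^{1/L}\alpha(G).$$
The middle factor lies between $1$ and $8$, so it costs almost nothing. But it drops by a factor $2^{1/L}$ when $\Delta(G)+1$ is halved, and by $2^{2/L}$ when $|G|$ is halved. On the other hand, deleting a ``small'' set of vertices weakens our lower bound on neighbourhood sizes by a factor of at most $2^{1/L}$. This one inequality has two consequences. Applied to the whole vertex set, it shows that a vertex of large degree survives the deletion, and hence so does a large induced star. Applied to a ball containing a fraction $y\le 1/2$ of the vertices, it shows that the next ball contains a fraction more than $y^{1-1/L}$, and this gives short paths. The preliminary upper and lower bounds on the maximum degree in~\cite{nss}, and the separate treatment of the first step of the expansion (claims (1) and (7) there), are no longer needed.

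The second simplification is in building the subdivision. In~\cite{nss} the stars are first made sparse to one another in one direction, and a second induction makes them sparse in both directions. A different sparsity threshold then governs the paths. We choose the stars and the interiors of the paths by the same greedy rule, and one count of edges replaces the second induction.

Some of the tools have a longer history. Joining stars through a weak expander is the method of Koml\'os and Szemer\'edi~\cite{ks}; Hunter, Milojevi\'c, Morawski and Sudakov~\cite{hmms} recently used it to find induced subdivisions in graphs without large complete bipartite subgraphs. Forcing expansion with a bounded factor such as $|G|^{1/L}$ is familiar when the parameter is average degree (see Tomon~\cite{tomonrobust}). Growth rates that improve for smaller sets appear in work of Seymour~\cite{seymour} and of Shapira and Sudakov~\cite{shapira}.

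\section{The main proof}

For $Y\subseteq V(G)$, let $N[Y]$ consist of $Y$ and all vertices with a neighbour in $Y$. We write $\alpha(Y)$, $\omega(Y)$ and $\Delta(Y)$ for the parameters of $G[Y]$, all three being zero if $Y=\emptyset$. Here is \ref{new} again, in the notation of its proof.

\begin{thm}\label{main}
Let $t\ge 3$ be an integer, let $L\ge 10$, and put $\ell=3L\log L$ and $R=(2t)^4\ell L$. If $|G|\le 2^L$, and $G$ contains no induced subdivision of $K_t$ with lengths between $3$ and $\ell$, then $|G|\le 8R^{\omega(G)-1}\alpha(G)$.
\end{thm}

\Proof For $Y\subseteq V=V(G)$, define
$$f(Y)=R^{\omega(Y)-1}\cdot |Y|^{2/L}\cdot(\Delta(Y)+1)^{1/L}.$$
Each of the three factors is nondecreasing under inclusion, and $f(Y)\le 8R^{\omega(Y)-1}$. So it is enough to show that every $Y\subseteq V$ satisfies
\begin{equation}
|Y|\le f(Y)\alpha(Y).\tag{$*$}
\end{equation}
Suppose not. Passing to an induced subgraph, we may assume that $(*)$ fails for $V$ and holds for all its proper subsets. In particular, $G$ has an edge. Put
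$$F=f(V),\qquad d=\Delta(G)\ge 1,\qquad s=\lceil Rd/(2F)\rceil.$$
Call $X\subseteq V$ {\em small} if $|X|\le 2t^4\ell d$, and note that $2t^4\ell d=Rd/(8L)\le Fs/(4L)$.

\claim{1}{If $X$ is small, and $Y\subseteq V$ has $\alpha(Y)\ge s/2$, then $|N[Y]\setminus X|>2^{-1/L}F\alpha(Y)$.}
Let $Z=V\setminus N[Y]$. Then $|Z|\le F\alpha(Z)$ by $(*)$, and there are no edges between $Y$ and $Z$, so
$$|N[Y]|=|V|-|Z|>F\alpha(V)-F\alpha(Z)\ge F\alpha(Y).$$
Also $|X|\le F\alpha(Y)/(2L)$. Since $1-x/2\ge 2^{-x}$ for $0\le x\le 1$, we obtain (1).

\claim{2}{If $X$ is small, then $G\setminus X$ contains an induced star with $s$ leaves.}
If $C$ is a set of at least $d/2$ neighbours of one vertex, then $\omega(C)<\omega(V)$, so $f(C)\le F/R$, and $(*)$ gives $\alpha(C)\ge s$. Thus $\alpha(V)\ge s$, and we need only show that $\Delta(V\setminus X)\ge d/2$. We may assume that $X\ne\emptyset$. By $(*)$, and by (1) with $Y=V$,
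$$f(V\setminus X)\alpha(V)\ge |V\setminus X|>2^{-1/L}F\alpha(V).$$
By the definition of $f$, this forces $\Delta(V\setminus X)+1>(d+1)/2$. As degrees are integers, $\Delta(V\setminus X)\ge d/2$, and (2) follows.

\claim{3}{If $X$ is small, then any two stable sets of $G\setminus X$ of size at least $s/2$ are joined by a path of $G\setminus X$ of length at most $\ell-2$.}
Let $A$ be such a stable set. Let $Y_i$ be the set of vertices at distance at most $i$ from $A$ in $G\setminus X$, and put $y_i=|Y_i|/|V|$. Let $r=\lceil L\log L\rceil$, so that $2r\le \ell-2$. It suffices to show that $y_r>1/2$, for then the balls of radius $r$ around any two such stable sets meet. Suppose that $y_r\le 1/2$. For $0\le i<r$, $(*)$ gives $|Y_i|\le y_i^{2/L}F\alpha(Y_i)$. Since $Y_{i+1}=N[Y_i]\setminus X$, (1) yields
$$y_{i+1}>2^{-1/L}y_i^{1-2/L}\ge y_i^{1-1/L}.$$
But $y_0\ge 2^{-L}$, and so $\log(1/y_r)<(1-1/L)^rL\le 2^{-r/L}L\le 1$. This contradiction establishes (3).

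\bigskip

We now use (2) and (3) to build a subdivision. Put $p=s/(t^3\ell)$. For $W,B\subseteq V$, let $X(W,B)$ consist of $N[W]$ and all vertices with more than $p$ neighbours in $B$. If $|W|\le t^2\ell/2$ and $|B|\le ts$, then this set is small, because
$$|X(W,B)|\le (d+1)|W|+d|B|/p\le t^2\ell d+t^4\ell d.$$

For $i=1\LL t$ in turn, use (2) to choose an induced star, with centre $a_i$ and a set $B_i$ of $s$ leaves, that is disjoint from $X(\{a_1\LL a_{i-1}\},B_1\cupcup B_{i-1})$. These stars are disjoint, their centres are pairwise nonadjacent, and $a_j$ has at most $p$ neighbours in $B_i$ whenever $j\ne i$. Let $B=B_1\cupcup B_t$. Each $B_i$ is stable, and each of its vertices has at most $p$ neighbours in $B_1\cupcup B_{i-1}$, so $G[B]$ has at most $tsp$ edges. Hence at most $s/4$ vertices of $B$ have more than $8tp$ neighbours in $B$; call them {\em bad}.

Next, for each pair $i<j$ in turn, we choose an induced path $P_{ij}$ of length at most $\ell-2$, with ends $b\in B_i$ and $b'\in B_j$. Writing $W$ for the set consisting of $a_1\LL a_t$ and the vertices of the earlier paths, we require that
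\begin{itemize}
\item $b,b'$ are not bad, and each internal vertex of $P_{ij}$ has at most $p$ neighbours in $B$; and
\item $P_{ij}$ is disjoint from $W$, and $a_ib,a_jb'$ are the only edges between $W$ and $P_{ij}$.
\end{itemize}
To see that this is possible, note that $|W|\le t+\binom t2(\ell-1)\le t^2\ell/2$. At most $t^2$ vertices of $W$ are ends of earlier paths, and every other vertex of $W\setminus\{a_i\}$ has at most $p$ neighbours in $B_i$. So the number of vertices of $B_i$ with a neighbour in $W\setminus \{a_i\}$ is at most
$$t^2\cdot 8tp+\frac{t^2\ell}{2}\cdot p=\frac{8s}{\ell}+\frac{s}{2t}\le \frac s4,$$
since $\ell\ge 30\log 10>96$ and $t\ge 3$. Remove these vertices and the bad ones from $B_i$, leaving a stable set $A_i$ of size at least $s/2$. It is disjoint from $W$, since every vertex of an earlier path has a neighbour in that path. Define $A_j$ in the same way, and let $X=X(W,B)\setminus (A_i\cup A_j)$. By (3), there is a path of length at most $\ell-2$ between $A_i$ and $A_j$ in $G\setminus X$; let $P_{ij}$ be a shortest one. It is induced, and its internal vertices lie outside $A_i\cup A_j$, and hence outside $X(W,B)$. So both requirements hold.

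The centres and the paths $P_{ij}$ together induce a subdivision of $K_t$ with lengths between $3$ and~$\ell$, contrary to the hypothesis.~\bbox

The theorems of Nguyen, Scott and Seymour follow quickly.

\bigskip

\noindent{\bf Proof of \ref{full}.}\ \ If $k=1$ then $\alpha(G)=|G|$, so let $k\ge 2$. The denominator in \ref{full} is now at least $6^4>2^{10}$. Since $\alpha(G)\ge |G|/(\Delta(G)+1)$, we may assume that $\Delta(G)\ge 2^{10}$. Then $\log d$ and $L=\log|G|$ are both at least $10$, and so $\ell=3L\log L\le L^2$. Thus \ref{main} applies, and
$$|G|/\alpha(G)\le 8\left((2t)^4\ell L\right)^{k-1}\le (2t)^{4(k-1)}L^{3(k-1)}\log d,$$
as required.~\bbox

\noindent{\bf Proof of \ref{plain}.}\ \ Since $K_t$ is a subdivision of itself, $\omega(G)\le t-1$. Apply \ref{full} with $k=t-1$ and $d=|G|$.~\bbox

As in~\cite{nss}, $K_t$ can be replaced in \ref{full} and \ref{new} by any $t$-vertex graph $H$. From a subdivision of $K_t$ with all lengths at least three, delete the interiors of the paths that correspond to nonedges of $H$.

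\section{Excluding trees, and the remaining gap}

The paper~\cite{nss} has a companion~\cite{trees}, which finds stable sets of size $|G|^{1-o(1)}$ when the clique number is bounded and a forest is excluded as an induced subgraph. Bierbaumer and Buci\'c~\cite{bb} have since obtained a polylogarithmic bound in that setting. Tomon~\cite{tomon} has extended the bound $|G|^{1-o(1)}$ to graphs of bounded clique number in any degree-bounded class, which covers both settings. For subdivisions, a recent preprint of Walczak~\cite{walczak2} shows that Burling's graphs are the only obstruction to Scott's conjecture.

The right order of magnitude in \ref{plain} is not determined by these results. For fixed $t\ge 7$, consider the triangle-free $n$-vertex graphs with no induced subdivision of $K_t$. The ratio $n/\alpha(G)$ can be of order $\log\log n$, by~\cite{chalopin,walczak}, and it is $O((\log n)^2\log\log n)$ by \ref{new}. Is it bounded by a power of $\log\log n$?

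\end{document}
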